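\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}

\newcommand{\W}{{\mathcal W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\mr}{{\mathbb R}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Algebraic $1/N$ Expansion in Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hollands showed that the gauge invariant interacting fields of a hermitian matrix valued scalar field, suitably normalized, belong to a *-algebra of formal power series in $1/N$ and the 't~Hooft couplings. We give a short proof. It covers arbitrary multi-trace interactions with derivatives, time ordered products, and the removal of the spacetime cutoff.

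Two trace identities imply that the exponentials $\exp(N^2A)$, with $A$ built from normalized traces and $1/N^2$, form a group under the operator product, and that this group contains the local $S$-matrices. The theorem follows by rescaling the sources in Bogoliubov's formula. Neither surfaces nor retarded products are needed.
\end{abstract}

\section{Introduction}

Expansions of a quantum field theory in different parameters often rest on the same mechanism. In the loop expansion the interaction carries a factor $1/\hbar$, yet no negative power of $\hbar$ survives in the interacting fields. In 't~Hooft's expansion of a theory of $N\times N$ matrices~\cite{th} the interaction is of size $N^2$, yet no positive power of $N$ survives in suitably normalized observables. It has long been understood that $1/N^2$ plays the role of Planck's constant here~\cite{y}.

The usual analysis concerns Green's functions, which depend on a state and may be infrared divergent. Algebraic perturbation theory~\cite{bf,df1,hw3} constructs the field operators themselves by local means, and Hollands~\cite{h} established the $1/N$ expansion in that setting. His main result is as follows (Propositions~1 and~2 of~\cite{h}, with the extension to general interactions in section~4 there).

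Let $\phi$ be a hermitian matrix field on $d$-dimensional Minkowski space, and put $\eps=1/N$. A \emph{gauge invariant monomial} $\cO$ is a product of traces of words in $\phi$ and its derivatives. If it has $r(\cO)$ traces and $|\cO|$ field factors, set
\begin{equation}\label{hat}
\hat\cO=\eps^{\,r(\cO)+|\cO|/2}\,\cO .
\end{equation}
Take any hermitian interaction $V=\sum_i g_i\cO_i$, renormalizable or not, and hold the 't~Hooft couplings $g_{i\rm t}=g_iN^{r(\cO_i)+|\cO_i|/2-2}$ fixed, so that
\begin{equation}\label{V}
V=N^2\sum_i g_{i\rm t}\,\hat\cO_i .
\end{equation}
Then the normalized interacting fields and their time ordered products, with the cutoff on $V$ removed, belong to a *-algebra of formal power series in $\eps$ and the $g_{i\rm t}$.

The proof in~\cite{h} writes retarded products as iterated commutators, reduces these to connected graphs, and estimates the graphs through the topology of associated surfaces. Multiple traces, time ordered products and the removal of the cutoff each need a further argument. Our purpose is to replace all of this by one argument on the level of $S$-matrices.

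The paper is organized as follows. Section~2 states the standard facts about perturbation theory at fixed $N$ that we use. They involve no estimate in $N$. In section~3 we prove a counting lemma and construct the algebra of power series in $\eps$. Section~4 contains the group of exponentials and the proof of the theorem. Section~5 carries the proof over to reduced symmetry groups, and section~6 compares it with earlier work. We do not revisit the renormalization group, which is a separate application in~\cite{h}.

\section{Algebraic construction of the theory at fixed $N$}

We use the rescaled field $X=\phi/\sqrt N$ and the normalized trace $\tr=N^{-1}\Tr$. Thus $\hat\cO$ is obtained from $\cO$ by replacing $\phi$ with $X$ and $\Tr$ with $\tr$.

\paragraph{The free algebra.}
We recall the algebra of Wick polynomials of~\cite{df1,hw1}. Fix a Poincar\'e invariant Hadamard two-point distribution $H$ for one Klein-Gordon field, smooth in the mass and almost homogeneous under scaling. Normal ordering refers to $H$. Let ${\mathcal E}'_n$ consist of the compactly supported distributions on $(\mr^d)^n$ whose wave front set contains no covector with all $n$ entries in the closed forward light cone, or all in the closed backward one. Let $\J_n$ be its quotient by the images of the Klein-Gordon operator in the $n$ variables, with $\J_0=\mc$. Writing $M_N$ for the complex $N\times N$ matrices, put
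\[
\W_N=\bigoplus_{n\ge0}\big(\J_n\otimes(M_N^*)^{\otimes n}\big)_{S_n},
\]
where the subscript denotes the quotient by simultaneous permutations of the $n$ arguments. For $t\in\J_n$ and an $n$-linear form $c$ on $M_N$, the class of $t\otimes c$ is written
\[
W(t,c)=\int t(x_1,\dots,x_n)\;{:}\,c\big(X(x_1),\dots,X(x_n)\big){:}\,\prod_a d^dx_a .
\]
The involution sends $t$ to $\bar t$ and $c(A_1,\dots,A_n)$ to $\overline{c(A_1^*,\dots,A_n^*)}$.

Given multilinear forms $c_1,\dots,c_n$, we call them \emph{vertices} and their arguments \emph{legs}. A \emph{graph} $\Gamma$ is a set of disjoint pairs of legs, called edges. The form $(c_1\otimes\dots\otimes c_n)_\Gamma$ in the unpaired legs is obtained by inserting
\begin{equation}\label{prop}
\frac1N\sum_{i,j}E_{ij}\otimes E_{ji}
\end{equation}
into each pair, where the $E_{ij}$ are the matrix units.

There are two associative products on $\W_N$. The commutative \emph{classical product} is $W(t,c)\,W(t',c')=W(t\otimes t',c\otimes c')$. The \emph{operator product} is given by Wick's theorem,
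\begin{equation}\label{wick}
W(t,c)\star W(t',c')=\sum_\Gamma W\big((t\otimes t')_\Gamma,(c\otimes c')_\Gamma\big).
\end{equation}
Here each edge joins a leg $a$ of $c$ to a leg $b$ of $c'$, and $(t\otimes t')_\Gamma$ is $t\otimes t'$ integrated against one factor $H(x_a,x_b)$ per edge. Powers and exponentials will always refer to the classical product, and inverses to $\star$.

\paragraph{Time ordered products.}
As in~\cite{h}, we renormalize graph by graph, using the same scalar amplitudes for every $N$. For local monomials $\cO_i=c_i(\partial^{\alpha}X,\partial^\beta X,\dots)$ and test functions $f_i$, set
\begin{multline}\label{T}
T(f_1\cO_1\cdots f_n\cO_n)=\sum_\Gamma\int\tau_\Gamma(x_1,\dots,x_n)\\
\times{:}\,(c_1\otimes\dots\otimes c_n)_\Gamma\big(\dots,\partial^{\alpha_a}X(x_{v(a)}),\dots\big){:}\,\prod_i f_i(x_i)\,d^dx_i .
\end{multline}
The sum is over graphs with no edge from a vertex to itself. The index $a$ runs through the unpaired legs, and $v(a)$ is the vertex of $a$. The distribution $\tau_\Gamma$ is the renormalized Feynman amplitude of the underlying scalar graph, whose edges carry the derivatives on the paired legs. It does not depend on $N$, on the $c_i$, or on the unpaired legs.

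For a set $I$ of vertices, let $\Gamma|I$ be the induced graph and let $H_I$ be the product of the differentiated $H$'s along the edges from $I$ to $I^c$. The amplitudes can be chosen with the following properties.
\begin{enumerate}
\item[(a)] They are compatible with relabelling and equal $1$ for a single vertex. The amplitude of a graph is the tensor product of those of its connected components.
\item[(b)] $\tau_\Gamma=\tau_{\Gamma|I}\,H_I\,\tau_{\Gamma|I^c}$ wherever no point of $I$ is in the causal past of a point of $I^c$.
\item[(c)] $\sum_I(-1)^{|I|}\,\overline{\tau_{\Gamma|I}}\,H_I\,\tau_{\Gamma|I^c}=0$ for $n\ge1$, where $\tau_\emptyset=1$.
\item[(d)] They are Poincar\'e covariant, almost homogeneous under scaling and smooth in the mass, and they obey the microlocal spectrum condition.
\end{enumerate}
This is the Epstein-Glaser construction~\cite{eg,bf} in its graphwise form~\cite[Sec.~2]{dfkr},~\cite{n}, which proceeds by induction on $n$. A disconnected graph is defined by (a) and inherits (b)--(d) from its components. For a connected graph, (b) prescribes $\tau_\Gamma$ off the total diagonal, where (c) and (d) then hold. A distribution with the properties (d) off the diagonal has an extension with the same properties~\cite[Sec.~4]{hw2},~\cite{df2}. One averages the extension over the automorphisms of $\Gamma$, and enforces (c) by subtracting half of its left side, which is supported on the diagonal (cf.~\cite[Sec.~3.1]{hw2}).

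We fix any such family. By (d), each term of~\eqref{T} has the form $W(t,(c_1\otimes\dots\otimes c_n)_\Gamma)$, with an admissible kernel $t$ independent of $N$. The usual axioms for $T$, listed as (t1)--(t8) in~\cite{h}, hold for every $N$. Indeed, the commutator axiom expresses the independence of $\tau_\Gamma$ from the unpaired legs, and the others follow term by term from (a)--(d).

\paragraph{Interacting fields.}
Let $F$ be a finite sum of terms $f\cO$, each multiplied by a formal parameter. The local and relative $S$-matrices are
\[
S(F)=\sum_{n\ge0}\frac{i^n}{n!}\,T(F^{\otimes n}),\qquad
S_{\theta V}(F)=S(\theta V)^{-1}\star S(\theta V+F),
\]
where the cutoff $\theta$ is a real test function.

The cutoff is removed by the following consequence of causal factorization~\cite{bf},~\cite[Sec.~3.1]{hw3}. Let $\theta$ and $\theta'$ equal $1$ near a closed double cone $K$. Write $\theta'-\theta=h_-+h_+$, where the support of $h_-$ avoids the causal future of $K$ and that of $h_+$ avoids its causal past. Then the unitary $U(\theta,\theta')=S(\theta V)^{-1}\star S((\theta+h_-)V)$ satisfies
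\begin{equation}\label{intertwine}
U(\theta,\theta')\star S_{\theta'V}(F)\star U(\theta,\theta')^{-1}=S_{\theta V}(F)
\end{equation}
for all $F$ supported in $K$. Choose double cones $K_j$ increasing to $\mr^d$ and cutoffs $\theta_j$ equal to $1$ near $K_j$, and put $U_j=U(\theta_1,\theta_2)\star\dots\star U(\theta_{j-1},\theta_j)$. All test functions are chosen independently of $N$. By~\eqref{intertwine},
\begin{equation}\label{SV}
S_V(F)=U_j\star S(\theta_jV)^{-1}\star S(\theta_jV+F)\star U_j^{-1}
\end{equation}
does not depend on $j$ once $K_j$ contains the support of $F$.\footnote{In~\cite{h} the $K_j$ are time slices, and the cutoffs have compact support only in time. One then reads~\eqref{SV} with all cutoffs multiplied by a test function equal to $1$ on a large ball. By causality the result is independent of that function once the ball is large enough, whatever $N$ is. Our proof covers this version too, since it only uses that $U_j$ is a finite product of factors $S(hV)^{\pm1}$.} The interacting time ordered products are defined by
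\begin{equation}\label{TV}
T_V(f_1\Psi_1\cdots f_n\Psi_n)=\frac{\partial^n}{i^n\,\partial\lambda_1\cdots\partial\lambda_n}\,
S_V\Big(\sum_k\lambda_kf_k\Psi_k\Big)\Big|_{\lambda=0}.
\end{equation}
The case $n=1$ is the interacting field $\Psi_V(f)$.

\section{The field observables as polynomials in $1/N$}

From now on we treat all $N$ at once by working in $\W=\prod_{N\ge1}\W_N$, with componentwise operations. We regard $N$ and $\eps$ as central elements of $\W$.

A \emph{trace monomial} is a multilinear form
\[
c_\sigma(A_1,\dots,A_n)=\prod_{\text{cycles of }\sigma}\tr\big(A_aA_{\sigma(a)}A_{\sigma^2(a)}\cdots\big),\qquad\sigma\in S_n,\quad n\ge0.
\]
We write $r(c)$ for the number of traces in $c$. With $c$ ranging over trace monomials, $t$ over kernels independent of $N$, and $j$ over non-negative integers, define
\[
\Y={\rm span}\{\eps^{2j}\,W(t,c)\},\qquad
\X={\rm span}\{\eps^{j}\,N^{r(c)}W(t,c)\}.
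\]
The elements $N^{r(c)}W(t,c)$ are the generators used in~\cite{h}, and $\Y\subset\X$. The following lemma is the only counting of color indices that we need.

\begin{lem}\label{count}
Let $c_1,\dots,c_n$ be trace monomials, and let $\Gamma$ be any graph on these $n$ vertices, with $k$ connected components. Then
\[
(c_1\otimes\dots\otimes c_n)_\Gamma=\eps^{2j}c,\qquad j\ge n-k,
\]
where the integer $j$ and the trace monomial $c$ do not depend on $N$.
\end{lem}

\begin{proof}
For any matrices $A,B$,
\begin{equation}\label{magic}
\begin{aligned}
\frac1N\sum_{i,l}\tr(AE_{il}BE_{li})&=\tr A\,\tr B,\\
\frac1N\sum_{i,l}\tr(AE_{il})\,\tr(BE_{li})&=\eps^2\tr(AB).
\end{aligned}
\end{equation}
So an insertion of~\eqref{prop} either splits one trace into two, or joins two traces and gives a factor $\eps^2$. A trace left without arguments is $\tr1=1$. Hence the result is $\eps^{2j}c$, where $j$ is the number of joins.

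The insertions can be made in any order. Begin with the $n-k$ edges of a spanning forest of $\Gamma$. At every stage, the legs of any one trace lie in a single component of the graph formed by the edges used so far. Each new forest edge connects two such components, so it is a join.
\end{proof}

Let $\C=\bigoplus_n(\J_n\otimes\mc[S_n])_{S_n}$, where $S_n$ acts on $\mc[S_n]$ by conjugation. This is the space of abstract generators. It maps to $\X$ by $t\otimes\sigma\mapsto N^{r(c_\sigma)}W(t,c_\sigma)$.

\begin{prop}\label{alg}
\leavevmode
\begin{enumerate}
\item[(i)] $\Y$ is closed under both products and the involution, and $A\star B-AB\in\eps^2\Y$ for $A,B\in\Y$.
\item[(ii)] $\X$ is a unital *-algebra under $\star$. It contains $\eps^{\sum|\cO_i|/2}\,T(\prod f_i\cO_i)$ for all gauge invariant monomials $\cO_i$.
\item[(iii)] The natural map from the polynomials $\C[\eps]$ onto $\X$ is injective.
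\end{enumerate}
\end{prop}

\begin{proof}
(i) Tensor products of trace monomials are trace monomials, and the involution only reverses the words. For $\star$, apply Lemma~\ref{count} to~\eqref{wick}. Every graph there other than the one without edges is connected, so it has $j\ge1$.

(ii) In a term of~\eqref{wick} or~\eqref{T}, regard each trace as a vertex of its own. Suppose there are $v$ traces, of which $D$ meet no edge. No edge joins a trace to itself, so there are at most $D+(v-D)/2$ components. Lemma~\ref{count} gives $2j\ge v-D$. The untouched traces survive, so $r(c)\ge D$. With the stated normalizations the term is therefore
\[
N^v\eps^{2j}\,W(t,c)=\eps^{2j+r(c)-v}\,N^{r(c)}W(t,c)\in\X .
\]
The *-algebra axioms are inherited from $\W$.

(iii) For $N\ge n$ and $\sigma,\rho\in S_n$ we have
\[
N^{r(c_\sigma)}c_\sigma(E_{1\rho(1)},\dots,E_{n\rho(n)})=\delta_{\sigma\rho}.
\]
Hence $\mc[S_n]$ embeds equivariantly in $(M_N^*)^{\otimes n}$. Tensoring with $\J_n$ preserves injectivity, and so does passing to the quotient by $S_n$, as one sees by averaging. Thus a polynomial in $\C[\eps]$ with image zero vanishes in $\C$ at $\eps=1/N$ for all large $N$. It is therefore the zero polynomial.
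\end{proof}

By (iii), $\eps$ is an indeterminate in $\X$. The product and the involution therefore extend to the formal power series $\C[[\eps]]$, and the result is the abstract *-algebra called $\X[\eps]$ in~\cite{h}.

The subalgebra $\Y$ does not depend on the normal ordering. Passing from $H$ to another Hadamard two-point distribution rewrites $W(t,c)$ as a sum over graphs with one vertex, whose edges carry the smooth difference of the two distributions. By Lemma~\ref{count}, this operation and its inverse preserve $\Y$. So the theorem below holds for any choice of normal ordering in the generators.

\section{The interacting field theory}

Fix finitely many formal parameters $u_i$. They will be the couplings $g_{i\rm t}$ and the sources $\lambda_k$. Let $\Y_+$ be the set of series in $\Y[[u]]$ without constant term, and define
\[
\G=\{\exp(N^2A)\mid A\in\Y_+\}\subset\W[[u]].
\]
The elements of $\G$ contain arbitrarily high powers of $N$, but the operator product preserves their form.

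\begin{lem}\label{group}
$\G$ is a group under $\star$. It contains $S(N^2F)$ whenever $F=\sum_iu_if_i\hat\cO_i$ with gauge invariant monomials $\cO_i$.
\end{lem}

\begin{proof}
We use the exponential formula~\cite[Sec.~5.1]{st}. Suppose graphs with labelled vertices have weights in a commutative algebra, invariant under relabelling and multiplicative over components. Then the exponential generating series of all graphs is the exponential of that of the connected graphs.

By property (a), the term of a graph in~\eqref{T} is the classical product of the terms of its components. Hence
\[
S(N^2F)=\exp\sum_{n\ge1}\frac{i^nN^{2n}}{n!}\,C_n ,
\]
where $C_n$ is the contribution of the connected graphs to $T(F^{\otimes n})$. Lemma~\ref{count} gives $C_n\in\eps^{2n-2}\Y_+$, so $S(N^2F)\in\G$.

Now let $A,B\in\Y_+$, and expand their coefficients in the generators $W(t,c)$. By~\eqref{wick}, $A^p\star B^q$ is a sum over graphs on $p+q$ vertices whose edges join $A$-vertices to $B$-vertices. Its terms are again multiplicative over components, and the connected part $C_{p,q}$ lies in $\eps^{2(p+q)-2}\Y_+$. The exponential formula, with two kinds of vertices, gives
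\begin{gather*}
\exp(N^2A)\star\exp(N^2B)=\exp\big(N^2[A+B+Q(A,B)]\big),\\
Q(A,B)=\sum_{p,q\ge1}\frac{N^{2(p+q)-2}}{p!\,q!}\,C_{p,q}\in\Y_+ .
\end{gather*}
Thus $\G$ is closed under $\star$, and it contains $1$. Every term of $Q$ contains a factor $A$, which has no constant term. The equation $B=-A-Q(A,B)$ can therefore be solved in $\Y_+$ degree by degree in $u$. So every element of $\G$ has a right inverse in $\G$, and $\G$ is a group.
\end{proof}

\begin{thm}
Let $V$ be any interaction of the form~\eqref{V}. For all gauge invariant monomials $\Psi_1,\dots,\Psi_n$ and test functions $f_1,\dots,f_n$,
\[
\eps^{\sum_k(r(\Psi_k)+|\Psi_k|/2)}\;T_V(f_1\Psi_1\cdots f_n\Psi_n)\in\Y[[g_{\rm t}]]\subset\C[[\eps,g_{\rm t}]].
\]
In particular, this holds for the interacting fields $\eps^{r(\Psi)+|\Psi|/2}\,\Psi_V(f)$.
\end{thm}

\begin{proof}
Put $F=\sum_k\lambda_kf_k\hat\Psi_k$. By~\eqref{V} and~\eqref{SV}, $S_V(N^2F)$ is a finite $\star$-product of $S$-matrices of the kind in Lemma~\ref{group} and of their inverses. Hence
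\[
S_V(N^2F)=\exp\Big(N^2\sum_{p\ge0}A_p\Big),
\]
where $A_p\in\Y_+$ is homogeneous of degree $p$ in $\lambda$. At $\lambda=0$ the left side is $1$, so $A_0=0$. Substituting $\eps^2\lambda$ for $\lambda$, we obtain
\begin{equation}\label{main}
S_V(F)=\exp\big(A_1+\eps^2A_2+\eps^4A_3+\dots\big)\in\Y[[g_{\rm t},\lambda]].
\end{equation}
By~\eqref{hat} and~\eqref{TV}, the assertion follows on taking the coefficient of $\lambda_1\cdots\lambda_n$.
\end{proof}

The normalized time ordered products thus generate a *-subalgebra $\A_V$ of $\C[[\eps,g_{\rm t}]]$. Up to isomorphism it does not depend on the cutoffs. Indeed, take a second sequence $\theta'_j$, with unitaries $U'_j$, and any finite set of generators. By~\eqref{intertwine}, conjugation with $U'_j\star U(\theta'_j,\theta_j)\star U_j^{-1}$ carries these generators to their primed counterparts when $j$ is large. The two families therefore satisfy the same relations.

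Modulo $\eps^2\Y[[g_{\rm t},\lambda]]$, formula~\eqref{main} reduces to $\exp A_1$. So at leading order the normalized time ordered products factorize into the individual fields, and these commute by Proposition~\ref{alg}(i).

The estimate on retarded products that underlies the original proof~\cite[Lemma~1]{h} is also a by-product. In the proof above, omit $U_j$, replace $\theta_jV$ by $N^2\sum_iu_ih_i\hat\cO_i$ with arbitrary test functions $h_i$, and take the coefficient of $\prod_iu_i\prod_k\lambda_k$.

\section{Reduced symmetry}

Section~6 of~\cite{h} treats interactions invariant only under $U(N_1)\times\dots\times U(N_k)$, where $\sum N_\alpha=N$. Let $P_\alpha$ be the corresponding projections, and put $s_\alpha=N_\alpha/N$. We now index the product $\W$ by $(N_1,\dots,N_k)$, place some $P_\alpha$ in front of every argument of a trace monomial, and allow polynomials in the $s_\alpha$ as coefficients in $\X$ and $\Y$.

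The identities~\eqref{magic} hold for arbitrary matrices, and we have $P_\alpha P_\beta=\delta_{\alpha\beta}P_\alpha$ and $\tr P_\alpha=s_\alpha$. Lemma~\ref{count} therefore holds with one extra factor, which is zero or a monomial in the $s_\alpha$. In the proof of Proposition~\ref{alg}(iii), take all $N_\alpha\ge n$ and replace $1,\dots,n$ by distinct indices in prescribed blocks. Then use that a polynomial in $\eps,s_1,\dots,s_{k-1}$ is zero if it vanishes whenever all $N_\alpha$ are large. The remaining proofs are unchanged. Hence the theorem holds for the reduced symmetry group, with coefficients that are polynomials in the $s_\alpha$.

\section{Summary and comparison with earlier work}

The proof has three steps. A spanning tree supplies a factor $\eps^2$ for all but one vertex of a connected graph. Consequently the $S$-matrices lie in a group of exponentials $\exp(N^2A)$. Finally, an element of this group that equals $1$ at vanishing sources becomes regular in $\eps$ when the sources are rescaled.

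Several parts of the proof in~\cite{h} have no counterpart here. Lemma~\ref{count} is insensitive to the number of traces at a vertex, so multiple traces need no separate estimate. The identity $S_V(0)=1$ replaces the commutator formula for retarded products, the lemma that iterated commutators are connected, and the passage from disjoint to overlapping supports. The unitaries $U_j$ belong to $\G$, so the removal of the cutoff needs no further graph analysis, although the $U_j$ are singular as $N\to\infty$.

The topological meaning of the expansion, though not used, is easily recovered. Take a connected graph with $n$ single-trace vertices and $E$ edges, of which $j$ are joins. The insertions leave $n+E-2j$ traces, counting the empty ones, and these are the faces of the associated surface. Its Euler characteristic is $2n-2j$, so its genus is $j-(n-1)$. Each handle thus costs a factor $\eps^2$, as in~\cite{th}.

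The theorem and its formulation are due to Hollands, and our ingredients also have precedents. The identities~\eqref{magic} and the linear independence of traces for large $N$ are classical, and contracting a spanning tree first is a familiar device for ribbon graphs. The splitting and joining of normalized traces underlies the work of Driver, Hall and Kemp~\cite{dhk} and of C\'ebron~\cite{c} on the Laplacian of $U(N)$ at large $N$. D\"utsch and Fredenhagen~\cite{df1} used connectedness to exclude negative powers of $\hbar$ from interacting fields. Lemma~\ref{group} is an analogue, with $\eps^2$ in place of $\hbar$, of the stability of formal oscillatory exponentials under star products; see Cattaneo, Dherin and Felder~\cite{cdf} and Karabegov~\cite{k}. For effective field theories on compact Riemannian manifolds, Hamilton~\cite{ham} has treated renormalization for all $N$ at once by means of stable ribbon graphs. What we add is the observation that the group $\G$ contains the renormalized $S$-matrices, and that this fact alone yields the algebraic $1/N$ expansion of the interacting fields.

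\end{document}
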